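\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[inner=3cm,outer=3cm]{geometry}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\operatorname{E}}
\renewcommand{\P}{\operatorname{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Densest subgraphs and discrepancy of a random graph]{Limit laws for the densest subgraphs and the discrepancy of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
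We determine the fluctuations of the largest number of edges spanned by $\lfloor\alpha n\rfloor$ vertices of the random graph $G(n,p)$. They are Gaussian and of order $n$, jointly in $\alpha$, and the limit depends on $p$ only through a scale factor. We also find the limit law of the Erd\H{o}s--Spencer discrepancy of a random two-colouring of the complete graph, which is skew-normal and not normal. Both results come from an expansion of the optimal value in signed tree counts, valid for a large class of dense quadratic assignment problems. The proof combines integration by parts on the discrete chaos with a rigidity property of near-optimal solutions, and uses no information about the Parisi formula.
\end{abstract}
\maketitle

\section{Introduction}

Many graph parameters are obtained by placing a pattern on the vertex set in the most favourable position and counting the edges it covers. Their behaviour on the random graph $G=G(n,p)$ matters in extremal combinatorics, where $G$ is often nearly extremal, and in statistics, where it gives the null distribution of tests for hidden structure. Throughout, $p\in(0,1)$ is fixed. Writing $e_G(I)$ for the number of edges inside $I\subseteq[n]$, two basic examples are
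\[
\Delta_{n,k}=\max_{|I|=k}e_G(I)
\qquad\text{and, for $p=\tfrac12$,}\qquad
D_n=\max_{I\subseteq[n]}\left|2e_G(I)-\binom{|I|}{2}\right|.
\]
The first is the value of the densest subgraph problem. The second is the discrepancy of a uniformly random two-colouring of the edges of the complete graph, which Erd\H{o}s and Spencer \cite{ES} showed to be of order $n^{3/2}$.

For statistics defined by a sum, such as subgraph counts, limit laws can be read off from an orthogonal decomposition (see \cite{Janson}). For a maximum over sets of linear size, the coefficients of this decomposition are not explicit, because the maximum is the ground state energy of a spin glass. The bounded differences inequality shows that the fluctuations are $O(n)$. To our knowledge, no limit law on this scale was known for $\Delta_{n,\lfloor\alpha n\rfloor}$ with $0<\alpha<1$, or for $D_n$.

We settle both questions. For $0<\alpha<1$ we prove that
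\begin{equation}\label{eq:intro1}
\frac{\Delta_{n,\lfloor\alpha n\rfloor}-\E\Delta_{n,\lfloor\alpha n\rfloor}}{n\sqrt{p(1-p)}}
\Longrightarrow\mathcal N(0,\mathsf v(\alpha)),
\end{equation}
where $\mathsf v(\alpha)$ does not depend on $p$. Viewed as a function of $\alpha$, the left-hand side converges to a Gaussian element of $L^2([0,1])$ (see Theorem~\ref{thm:dense}). The total number of edges of $G$ contributes $\alpha^4/2$ to $\mathsf v(\alpha)$, and we show that $\mathsf v(\alpha)$ is strictly larger. For the discrepancy, the central limit theorem fails. There are constants $a,b>0$ such that
\begin{equation}\label{eq:intro2}
\frac{D_n-\E D_n}{n}\Longrightarrow aZ+b\left(|Z'|-\sqrt{2/\pi}\right),
\end{equation}
where $Z$ and $Z'$ are independent standard Gaussians (see Theorem~\ref{thm:disc}).

Behind these statements is a general result (Theorem~\ref{thm:clt}). Take any bounded symmetric matrix that is approximately of rank $o(n)$, and maximize its inner product with the adjacency matrix of $G$ over all relabellings. After centering, the optimum is, up to $o(n)$, a \emph{linear} combination of signed counts of \emph{trees} in $G$. This also gives a central limit theorem for the minimum linear arrangement.

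As in the Malliavin--Stein method \cite{NP}, normality is deduced from the concentration of an inner product of gradients. Here the gradient of the optimal value is essentially the optimizer, and we pair it with the gradient of a tree count. The difficulty is to exclude two competing kinds of optimizers, for which this pairing would take different values. With Gaussian weights, conditioning on the optimizer restricts the weights to a convex set, and all these sets are congruent. This gives concentration at an exponential rate. The rate is strong enough to control all near-optimizers, and a statement about near-optimizers can be transferred to Bernoulli weights.

Earlier work on $\Delta_{n,k}$ mostly concerns its typical value. We refer to \cite{BBSV} for logarithmic $k$ and to \cite{GZ,CG} for polynomial $k$. For linear $k$, the leading constant of the Gaussian version is given by a formula of Parisi type (see \cite{GJS,JS}). A Gumbel law for very small submatrices of a Gaussian matrix was obtained in \cite{BDN}. Closest to \eqref{eq:intro1} are the central limit theorems of Chen, Dey and Panchenko \cite{CDP} and of Chen, Handschy and Lerman \cite{CHL}, for the free energy and the ground state energy of mixed even-spin models in an external field. These assume Gaussian disorder and rely on the Parisi formula. The use of transitivity to pin one configuration and obtain a log-concave law appears in the work of Aronow and Lopatto \cite{AL} on the Sherrington--Kirkpatrick free energy. We also use the link between trees and iterative algorithms \cite{BLM,JP,MW}, Lindeberg's method for spin glasses \cite{CH,Chatterjee}, Bolthausen's conditioning \cite{Bolthausen} and the Guerra--Toninelli comparison \cite{GT}. We prove the versions of these tools that we need.

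Section~\ref{sec:prelim} introduces the setting and the chaos decomposition. Section~\ref{sec:main} contains the general results: an abstract criterion (Subsection~\ref{sec:criterion}), the rigidity of near-maximizers (Subsection~\ref{sec:rigid}) and the central limit theorem (Subsection~\ref{sec:clt}). We prove \eqref{eq:intro1} in Section~\ref{sec:dense} and \eqref{eq:intro2} in Section~\ref{sec:disc}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Admissible families}

Let $\mathcal S_n$ be the space of real symmetric $n\times n$ matrices with zero diagonal, with inner product $\langle A,B\rangle=\sum_{i<j}A_{ij}B_{ij}$. Euclidean norms, on $\mathcal S_n$ or on $\R^n$, are denoted by $|\cdot|$. We write $\norm{\cdot}$ for the operator norm and $\norm{\cdot}_r$ for the Schatten norms. Permutations of $[n]$ act on vectors and matrices by relabelling. Constants $C,c>0$ do not depend on $n$ and may change from line to line.

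The graph $G$ is encoded by the matrix $\xi\in\mathcal S_n$ with entries
\[
\xi_{ij}=\frac{1_{\{ij\in G\}}-p}{\sqrt{p(1-p)}}.
\]
They satisfy $\xi_{ij}^2=1+\kappa\xi_{ij}$ for a constant $\kappa=\kappa(p)$. Let $g$ be an independent standard Gaussian element of $\mathcal S_n$, and let $\gamma$ be its law. It is classical (see \cite{FK,AGZ}) that $\norm{\xi}\le3\sqrt n$ and $\norm{g}\le3\sqrt n$ with high probability, that is, with probability tending to one.

\begin{definition}
A sequence of non-empty finite sets $\Sigma_n\subset\mathcal S_n$ of matrices with entries in $[-1,1]$ is \emph{admissible} if each $\Sigma_n$ is invariant under relabelling and
\[
\log|\Sigma_n|=O(n\log n),\qquad\max_{\sigma\in\Sigma_n}\norm{\sigma}_{4/3}=o(n^{5/4}).
\]
It is \emph{homogeneous} if, in addition, each $\Sigma_n$ is a single orbit.
\end{definition}

Since $\norm{A}_{4/3}\le\operatorname{rank}(A)^{1/4}\norm{A}_2$, the Schatten norm condition holds if the elements of $\Sigma_n$ are, uniformly, within Hilbert--Schmidt distance $o(n)$ of matrices of rank $o(n)$. Given an admissible family, we put
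\[
M(A)=\max_{\sigma\in\Sigma_n}\langle\sigma,A\rangle.
\]
A random $\sigma\in\Sigma_n$ is a \emph{near-maximizer} of a random matrix $A$ if $\langle\sigma,A\rangle\ge M(A)-o_{\P}(n^{3/2})$. For $u\in\R^n$, define $Ju\in\mathcal S_n$ and $Q(\sigma,u)\in\R$ by
\[
(Ju)_{ij}=\frac{u_i+u_j}{\sqrt n}\quad(i\ne j),\qquad Q(\sigma,u)=\frac1{n^2}\sum_{i,j}\sigma_{ij}u_i.
\]
As $\langle A,Ju\rangle=u\cdot A\one/\sqrt n$, we have
\begin{equation}\label{eq:J}
\langle\sigma,Ju\rangle=n^{3/2}Q(\sigma,u),\quad
|Q(\sigma,u)|\le\frac{|u|}{\sqrt n},\quad
|\langle A,Ju\rangle|\le\norm{A}\,|u|,\quad
|Ju|\le\sqrt2\,|u|.
\end{equation}

\subsection{The chaos decomposition}

For a graph $H$ with $v(H)$ vertices, none of them isolated, and $e(H)\ge1$ edges, the signed count of $H$ is
\[
X_H=n^{-v(H)/2}\sum_{\varphi}\prod_{ab\in E(H)}\xi_{\varphi(a)\varphi(b)},
\]
where $\varphi$ runs over the injective labellings $V(H)\to[n]$. Signed counts are centered, those of non-isomorphic graphs are orthogonal, and $\E X_H^2\to\aut(H)$, the number of automorphisms. Together with the constants, they span the functions of $\xi$ that are invariant under relabelling.

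Any function $F$ of $\xi$ can be written as $F=\E_{ij}F+\xi_{ij}\nabla_{ij}F$, where $\E_{ij}$ averages over $\xi_{ij}$ and $\nabla_{ij}F$ does not depend on $\xi_{ij}$. If $F$ is invariant and $F_H$ is its orthogonal projection onto $X_H$, then
\begin{equation}\label{eq:dirichlet}
\sum_He(H)\E F_H^2=\sum_{i<j}\E(\nabla_{ij}F)^2.
\end{equation}

Given an edge $ab$ of $H$, let $Y=Y^{H,ab}$ be the matrix
\[
Y_{ij}=n^{-v(H)/2}\sum_{\varphi:\,\varphi(a)=i,\ \varphi(b)=j}\ \prod_{a'b'\in E(H)\setminus\{ab\}}\xi_{\varphi(a')\varphi(b')}.
\]
Then $X_H=\sum_{i\ne j}\xi_{ij}Y_{ij}$, the entry $Y_{ij}$ does not depend on $\xi_{ij}$, and $\sum_{i,j}\E Y_{ij}^2\le C$. The first part of the next lemma is well known (see \cite{Janson}).

\begin{lemma}\label{lem:moments}\hfill
\begin{enumerate}[(i)]
\item As $H$ runs over the trees, the variables $X_H/\sqrt{\aut(H)}$ converge jointly in law to independent standard Gaussians $Z_H$.
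\item If $ab$ lies on a cycle of $H$, then $\E\norm{Y^{H,ab}}_4^4=O(1/n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a product of monomials given by labelled copies of graphs without isolated vertices. Its expectation vanishes unless every edge, and hence every label, that occurs is used at least twice. Suppose that every label is used exactly twice. Then two copies that share a label share all edges at that label, and therefore a whole connected component.

In a mixed moment of tree counts, only these configurations contribute in the limit. They pair off isomorphic trees, in $\aut(H)$ ways for each pair. This is Wick's formula, and (i) follows.

For (ii), expand $\norm{Y}_4^4=\sum_{i,j,k,l}Y_{ij}Y_{kj}Y_{kl}Y_{il}$ into four copies of $H-ab$, with prefactor $n^{-2v(H)}$. In $H-ab$ no vertex is isolated, and $a$ and $b$ are connected. The first and fourth copies share the label $i$. If every label were used exactly twice, they would also share $j$, which is impossible because $j$ occurs in the second copy. So at most $2v(H)-1$ labels occur in a term with non-zero expectation.
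\end{proof}

For a rooted graph $R$ in which only the root may be isolated, define $U^R\in\R^n$ by
\[
U^R_i=n^{-(v(R)-1)/2}\sum_{\varphi:\,\varphi(\mathrm{root})=i}\ \prod_{ab\in E(R)}\xi_{\varphi(a)\varphi(b)},
\]
again with $\varphi$ injective. For the one-vertex tree, $U^R=\one$. The coordinates $U^R_i$ are bounded in $L^2$, and hence in every $L^r$, $r<\infty$, by hypercontractivity \cite[Chapter 10]{OD}.

For rooted trees $T$ and $T'$, let $T\vee T'$ be obtained by identifying their roots, and let $T^+$ be obtained by joining a new root to the root of $T$. We write $V\approx V'$ if $\max_i\E(V_i-V_i')^2\to0$. Products of vectors are taken coordinatewise.

\begin{lemma}\label{lem:glue}
Let $T,T'$ be rooted trees and let $F$ be a forest without isolated vertices. Then
\begin{enumerate}[(i)]
\item $U^TU^{T'}\approx U^{T\vee T'}+\sum_Rc_RU^R$, the sum being over rooted trees with $e(R)<e(T\vee T')$;
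\item $\xi U^T/\sqrt n\approx U^{T^+}+\sum_Rc_RU^R$, the sum being over rooted trees with $e(R)<e(T)$;
\item $X_FU^T\approx U^{T\sqcup F}$.
\end{enumerate}
The coefficients $c_R$ depend on neither $n$ nor $p$.
\end{lemma}

\begin{proof}
The $i$-th coordinate of each left-hand side is $n^{-N/2}$ times a sum over the labels of $N$ vertices. Split this sum according to which labels coincide. If none do, we get the first term on the right. In general, suppose that $m$ pairs of these vertices are glued together and that $\rho\in\{0,1\}$ of them receive the label $i$. The result is a loopless multigraph with edge multiplicities at most two. Using $\xi_{jk}^2=1+\kappa\xi_{jk}$, each double edge is either deleted or made simple. If this leaves $w$ isolated non-root vertices, the corresponding term is a constant multiple of
\[
(1+o(1))\,n^{(w-m-\rho)/2}\,U^R_i,
\]
where $R$ is the graph that remains after removing them.

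In (i) and (iii), only glued vertices can become isolated, so $w\le m$. A term survives in the limit only if $\rho=0$ and all edges at all glued vertices are double and deleted. In (i), the glued vertices then form entire branches at the root, and $R$ is a smaller tree when $m>0$. In (iii), every neighbour in $T$ of a glued vertex is then glued. As the root is not glued, this forces $m=0$.

In (ii) we have $m=0$. If $\rho=1$, only the old root of $T$ can become isolated. This happens only if it has a unique child and that child is labelled $i$. Then $R$ is the subtree rooted at that child. No surviving term contains a factor $\kappa$.
\end{proof}

\subsection{Probes}

We will replace the polynomials $U^T$ by Lipschitz functions of the matrix.

\begin{definition}
Let $f_s\colon\R^s\to\R$, $1\le s\le\ell$, be bounded $C^3$ functions with bounded derivatives up to order three, not depending on $n$. For $A\in\mathcal S_n$, put $u^0=\one$ and
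\[
u^s=f_s\left(Au^0/\sqrt n,\dots,Au^{s-1}/\sqrt n\right),
\]
with $f_s$ applied coordinatewise. The map $A\mapsto u(A)=u^\ell$ is called a \emph{probe}.
\end{definition}

Probes commute with relabelling and satisfy $|u(A)|\le C\sqrt n$. By induction on $s$, there is $L\ge1$, independent of $n$, such that
\begin{equation}\label{eq:lip}
|u(A)-u(A')|\le L|A-A'|\qquad\text{on }\ \Omega=\{A\in\mathcal S_n:\norm{A}\le4\sqrt n\}.
\end{equation}

\begin{lemma}\label{lem:approx}
For every rooted tree $T$ and $\varepsilon>0$ there is a probe $u$ such that
\begin{equation}\label{eq:approx}
\limsup_{n\to\infty}\P\left(|U^T-u(\xi)|>\varepsilon\sqrt n\right)\le\varepsilon.
\end{equation}
The same probe can be used for any two given values of $p$.
\end{lemma}

\begin{proof}
Call a random vector approximable if it has this property. Several iterations can be run one after another as a single iteration. Hence the approximable vectors form a linear space, which contains $\one$ and is stable under $\approx$.

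Let $\theta_r$ be a smooth $1$-Lipschitz function with bounded derivatives, equal to the identity on $[-r,r]$ and bounded by $2r$. Suppose that $U^T$ and $U^{T'}$ are approximable. Since $\norm{\xi}\le3\sqrt n$ with high probability, so are
\[
\theta_r(\xi U^T/\sqrt n)\qquad\text{and}\qquad\theta_r(U^T)\,\theta_r(U^{T'}).
\]
By Lemma~\ref{lem:glue} and hypercontractivity, the coordinates of $\xi U^T/\sqrt n$, $U^T$ and $U^{T'}$ have bounded moments of all orders. Letting $r\to\infty$ shows that $\xi U^T/\sqrt n$ and $U^TU^{T'}$ are approximable. Every rooted tree with an edge is of the form $T^+$ or $T\vee T'$ for smaller trees $T,T'$, so Lemma~\ref{lem:glue} completes an induction on the number of edges. The value of $p$ only affects how large the truncation levels have to be.
\end{proof}

\section{Gaussian approximation of optimal values}\label{sec:main}

\subsection{An abstract criterion}\label{sec:criterion}

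For each tree $H$ with at least one edge, fix a leaf. Let $H^-$ be the tree obtained by deleting this leaf, rooted at its neighbour.

\begin{theorem}\label{thm:criterion}
Let $(\Sigma_n)$ be admissible and let $\sigma=\sigma(\xi)$ be a maximizer of $\langle\cdot,\xi\rangle$, chosen by any fixed rule. Suppose that for every rooted tree $T$ there is a bounded sequence $q_n(T)$ such that
\begin{equation}\label{eq:hyp}
Q(\sigma,U^T)-q_n(T)\to0\quad\text{in probability.}
\end{equation}
Then, for every $m\ge1$,
\begin{equation}\label{eq:expansion}
\limsup_{n\to\infty}\ \E\Biggl(\frac{M(\xi)-\E M(\xi)}{n}-\sum_{\substack{H\text{ tree}\\ e(H)\le m}}\frac{q_n(H^-)}{\aut(H)}\,X_H\Biggr)^2\le\frac1{2m}.
\end{equation}
\end{theorem}

\begin{proof}
Write $M=M(\xi)$. Fix $i<j$, and let $\xi^+$ and $\xi^-$ be obtained from $\xi$ by declaring the edge $ij$ present and absent, respectively. The derivative $\nabla_{ij}M$ is the corresponding difference quotient, so by convexity
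\[
\sigma_{ij}(\xi^-)\le\nabla_{ij}M\le\sigma_{ij}(\xi^+).
\]
In particular $|\nabla_{ij}M|\le1$. By \eqref{eq:dirichlet}, $\Var M\le n^2/2$, and the graphs with more than $m$ edges contribute at most $n^2/(2m)$ to this variance. Only finitely many graphs remain. It therefore suffices to show that $\E(MX_H)/n$ equals $q_n(H^-)+o(1)$ if $H$ is a tree, and $o(1)$ otherwise.

We have $\E(\xi_{ij}\sigma_{ij})=\sqrt{p(1-p)}\,\E(\sigma_{ij}(\xi^+)-\sigma_{ij}(\xi^-))$. Hence
\[
\sum_{i<j}\E(\nabla_{ij}M-\sigma_{ij})^2\le\frac{2\E M}{\sqrt{p(1-p)}}=O\bigl(n^{3/2}\sqrt{\log n}\bigr),
\]
where the last step uses Hoeffding's inequality and the bound on $|\Sigma_n|$. For any edge $ab$ of $H$ and $Y=Y^{H,ab}$, integration by parts and the Cauchy--Schwarz inequality now give
\begin{equation}\label{eq:ibp}
\E(MX_H)=\sum_{i\ne j}\E(Y_{ij}\nabla_{ij}M)=\E\sum_{i,j}\sigma_{ij}Y_{ij}+o(n).
\end{equation}

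If $H$ contains a cycle, choose $ab$ on it. By H\"older's inequality for Schatten norms and Lemma~\ref{lem:moments}(ii), the last expectation is at most $\E(\norm{\sigma}_{4/3}\norm{Y}_4)=o(n)$ in absolute value.

If $H$ is a forest, let $b$ be a leaf, the fixed one if $H$ is a tree. Rooted at $a$, the graph $H-b$ has the form $T\sqcup F$, where $F$ consists of the other components of $H$. For $j\ne i$, the variable $nY_{ij}$ is $U_i^{T\sqcup F}$ with the terms using the label $j$ removed, and those terms have $L^2$ norm $O(n^{-1/2})$. By \eqref{eq:ibp} and Lemma~\ref{lem:glue}(iii),
\[
\frac1n\E(MX_H)=\E\left(Q(\sigma,U^T)X_F\right)+o(1),
\]
with $X_F=1$ if $F$ is empty. By \eqref{eq:J}, $Q(\sigma,U^T)$ is bounded in $L^4$, so \eqref{eq:hyp} holds in $L^2$. The right-hand side is thus $q_n(T)\E X_F+o(1)$, and $\E X_F=0$ unless $H$ is a tree.
\end{proof}

\subsection{Rigidity of near-maximizers}\label{sec:rigid}

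For homogeneous families, hypothesis \eqref{eq:hyp} always holds, in a stronger form.

\begin{theorem}\label{thm:rigid}
Let $(\Sigma_n)$ be homogeneous.
\begin{enumerate}[(i)]
\item For every probe $u$ there are numbers $q_n(u)$, independent of $p$, with the following property. If $A=\xi$ or $A=g$, and $\sigma$ is a near-maximizer of $A$, then $Q(\sigma,u(A))-q_n(u)\to0$ in probability.
\item For every rooted tree $T$ there is a bounded sequence $q_n(T)$ such that \eqref{eq:hyp} holds for every near-maximizer $\sigma$ of $\xi$. If $u$ satisfies \eqref{eq:approx} with $\varepsilon<1/4$, then
\begin{equation}\label{eq:compare}
\limsup_{n\to\infty}|q_n(T)-q_n(u)|\le2\varepsilon.
\end{equation}
\end{enumerate}
\end{theorem}

We prepare the proof with two lemmas. Fix a probe $u$ and, for $t\in\R$, consider the perturbed problem
\[
M_t(A)=M\bigl(A+tJu(A)\bigr)=\max_{\sigma\in\Sigma_n}\left(\langle\sigma,A\rangle+tn^{3/2}Q(\sigma,u(A))\right).
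\]

\begin{lemma}\label{lem:gauss}
There are numbers $q_n=q_n(u)$ such that the following holds. For every $\eta>0$ there is $t_0>0$ such that, for each $t\in[-t_0,t_0]$, with high probability
\[
\left|M_t(g)-M(g)-tq_nn^{3/2}\right|\le2\eta|t|\,n^{3/2}.
\]
\end{lemma}

\begin{proof}
The cells $\mathcal C_\sigma=\{A\in\Omega:\langle\sigma,A\rangle=M(A)\}$ are convex, cover $\Omega$, and overlap only in null sets. Relabellings permute them transitively and preserve both $\gamma$ and the function $(\sigma,A)\mapsto Q(\sigma,u(A))$. So the mean of $Q(\sigma,u(\cdot))$ under $\gamma(\cdot\mid\mathcal C_\sigma)$ does not depend on $\sigma$. Call it $q_n$.

A standard Gaussian measure conditioned on a convex set is a $1$-Lipschitz image of the standard Gaussian measure \cite{Caffarelli}, and hence satisfies the Gaussian concentration inequality. By \eqref{eq:J} and \eqref{eq:lip}, the function $Q(\sigma,u(\cdot))$ is $L/\sqrt n$-Lipschitz on $\mathcal C_\sigma$. Summing over the cells, we obtain
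\begin{equation}\label{eq:bad}
\gamma(B)\le2e^{-\eta^2n/(2L^2)},\qquad
B=\bigcup_{\sigma\in\Sigma_n}\left\{A\in\mathcal C_\sigma:|Q(\sigma,u(A))-q_n|>\eta\right\}.
\end{equation}
If $g\in\Omega\setminus B$, inserting its maximizer into the definition of $M_t(g)$ gives the required lower bound on $M_t(g)$.

For the upper bound, consider $\Psi(A)=A+tJu(A)$ on $\Omega_0=\{\norm{A}\le3\sqrt n\}$. For small $|t|$, \eqref{eq:J} and \eqref{eq:lip} show that $\Psi(\Omega_0)\subseteq\Omega$ and that
\[
|\Psi(A)-\Psi(A')|\ge(1-C|t|)|A-A'|,\qquad|\Psi(A)|^2\le|A|^2+C|t|n.
\]
The map $\Psi$ moves points only along the subspace $J(\R^n)$, whose dimension is at most $n$. By Fubini's theorem, the image of a Borel set $E\subseteq\Omega_0$ has Lebesgue measure at least $(1-C|t|)^n$ times that of $E$. Taking the Gaussian density into account, we get
\[
\gamma(\Psi(E))\ge e^{-C|t|n}\gamma(E).
\]
Apply this to $E=\Psi^{-1}(B)$. If $Ct_0<\eta^2/(2L^2)$, then \eqref{eq:bad} gives $\gamma(E)\to0$.

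Finally, let $A\in\Omega_0\setminus E$ and let $\sigma$ be a maximizer for $\Psi(A)$. Then $Q(\sigma,u(\Psi(A)))$ is within $\eta$ of $q_n$. It is also within $C|t|$ of $Q(\sigma,u(A))$, because $|\Psi(A)-A|\le C|t|\sqrt n$. If $Ct_0\le\eta$, it follows that
\[
M_t(A)=\langle\sigma,A\rangle+tn^{3/2}Q(\sigma,u(A))\le M(A)+(tq_n+2\eta|t|)n^{3/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:univ}
For every fixed $t\in\R$, we have $M_t(\xi)-M_t(g)=o_{\P}(n^{3/2})$.
\end{lemma}

\begin{proof}
We treat the iterates of the probe as additional variables to be optimized. Let $K$ bound all $|f_s|$. Let $w=(w^1,\dots,w^\ell)$ range over the tuples of vectors with coordinates in $n^{-1}\mathbb Z\cap[-K-1,K+1]$, and put $w^0=\one$. For fixed $\Lambda\ge1$, define
\begin{align*}
\mathcal R(w,A)&=\sum_{s=1}^{\ell}\left|w^s-f_s\left(Aw^0/\sqrt n,\dots,Aw^{s-1}/\sqrt n\right)\right|^2,\\
h_{\sigma,w}(A)&=\langle\sigma,A\rangle+tn^{3/2}Q(\sigma,w^\ell)-\Lambda\sqrt n\,\mathcal R(w,A).
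\end{align*}
Suppose that $\norm{A}\le3\sqrt n$. Induction on $s$ gives $|w^\ell-u(A)|\le C\mathcal R(w,A)^{1/2}$, so
\[
\max_{\sigma,w}h_{\sigma,w}(A)\le M_t(A)+\sup_{r\ge0}\left(C|t|nr-\Lambda\sqrt n\,r^2\right)\le M_t(A)+\frac{Ct^2}{\Lambda}n^{3/2},
\]
with $C$ independent of $\Lambda$. Rounding the true iterates to the grid shows that this maximum is at least $M_t(A)-O(\sqrt n)$.

The entry $A_{ij}$ enters only the coordinates $i$ and $j$ of $Aw^s/\sqrt n$, with coefficients $O(n^{-1/2})$. Hence, uniformly in $\sigma$, $w$ and $A\in\mathcal S_n$, the first three derivatives of $h_{\sigma,w}$ with respect to $A_{ij}$ are $O(1)$, $O(n^{-1/2})$ and $O(n^{-1})$. Put
\[
F=\frac1\beta\log\sum_{\sigma,w}e^{\beta h_{\sigma,w}},\qquad\beta=n^{-1/3}.
\]
The sum has $e^{O(n\log n)}$ terms, so $F=\max_{\sigma,w}h_{\sigma,w}+O(n^{4/3}\log n)$. Moreover,
\[
\partial_{ij}F=O(1),\qquad\partial_{ij}^3F=O(n^{-1}+\beta n^{-1/2}+\beta^2)=O(n^{-2/3}).
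\]
Replace the entries of $\xi$ by those of $g$ one at a time. As their first two moments agree, Taylor's formula gives $\E F(\xi)-\E F(g)=O(n^{4/3})$. By the Efron--Stein inequality, $F(\xi)$ and $F(g)$ have variances $O(n^2)$. Thus $|M_t(\xi)-M_t(g)|\le(Ct^2/\Lambda+o_{\P}(1))n^{3/2}$, and $\Lambda$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $\sigma$ be a near-maximizer of $A\in\{\xi,g\}$. Fix $\eta>0$ and take $t=\pm t_0$. By Lemma~\ref{lem:gauss}, and by Lemma~\ref{lem:univ} applied at $t$ and at $0$,
\[
tQ(\sigma,u(A))\le\frac{M_t(A)-M(A)}{n^{3/2}}+o_{\P}(1)\le tq_n(u)+2\eta|t|+o_{\P}(1).
\]
Using both signs of $t$ gives $|Q(\sigma,u(A))-q_n(u)|\le2\eta+o_{\P}(1)$, which proves (i).

For (ii), let $q_n(T)$ be a median of $Q(\sigma(\xi),U^T)$, where $\sigma(\xi)$ is an exact maximizer. This sequence is bounded, by \eqref{eq:J}. If $u$ satisfies \eqref{eq:approx}, then (i) shows that every near-maximizer $\sigma$ of $\xi$ satisfies
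\[
\limsup_{n\to\infty}\P\left(|Q(\sigma,U^T)-q_n(u)|>2\varepsilon\right)\le\varepsilon.
\]
Taking $\sigma=\sigma(\xi)$ yields \eqref{eq:compare}. As $\varepsilon$ is arbitrary by Lemma~\ref{lem:approx}, \eqref{eq:hyp} follows.
\end{proof}

\subsection{The central limit theorem}\label{sec:clt}

\begin{theorem}\label{thm:clt}
For every homogeneous family $(\Sigma_n)$, the expansion \eqref{eq:expansion} holds. Suppose in addition that $n^{-2}|\sum_{i,j}\sigma_{ij}|$, which does not depend on $\sigma\in\Sigma_n$, is bounded away from zero. Then $\Var M(\xi)$ is of order $n^2$ and
\[
\frac{M(\xi)-\E M(\xi)}{\sqrt{\Var M(\xi)}}\Longrightarrow\mathcal N(0,1).
\]
\end{theorem}

\begin{proof}
The expansion follows from Theorems~\ref{thm:criterion} and~\ref{thm:rigid}. Every subsequence has a further subsequence along which each $q_n(T)$ has a limit $q(T)$. Along it, \eqref{eq:expansion} and Lemma~\ref{lem:moments}(i) give
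\begin{equation}\label{eq:limit}
\frac{M(\xi)-\E M(\xi)}{n}\Longrightarrow\sum_{H\text{ tree}}\frac{q(H^-)}{\sqrt{\aut(H)}}\,Z_H,
\qquad
\frac{\Var M(\xi)}{n^2}\to\sum_{H\text{ tree}}\frac{q(H^-)^2}{\aut(H)}\le\frac12.
\end{equation}
If $H$ is a single edge, then $q(H^-)=\lim n^{-2}\sum_{i,j}\sigma_{ij}\ne0$. So the limit is a non-degenerate Gaussian.
\end{proof}

\begin{corollary}
The minimum linear arrangement $\min_\pi\sum_{ij\in G}|\pi(i)-\pi(j)|$ of $G(n,p)$, where $\pi$ runs over the permutations of $[n]$, is asymptotically normal with variance of order $n^4$.
\end{corollary}

\begin{proof}
Up to an additive constant, it equals $-n\sqrt{p(1-p)}\,M(\xi)$ for the orbit of the matrix $\sigma_{ij}=-|i-j|/n$. This matrix is entrywise within $O(n^{-1/2})$ of a block-constant matrix of rank $O(\sqrt n)$, and its average entry tends to $-1/3$.
\end{proof}

\section{Densest subgraphs}\label{sec:dense}

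For $I\subseteq[n]$, let $\sigma^I\in\mathcal S_n$ be the adjacency matrix of the clique on $I$. It satisfies $\norm{\sigma^I}_{4/3}\le\norm{\sigma^I}_1\le2n$, so the family $\{\sigma^I:|I|=k\}$ is homogeneous for any $k=k_n$. We write $M^k$ and $M^k_t$ for its optimal values. Then
\[
\Delta_{n,k}=p\binom k2+\sqrt{p(1-p)}\,M^k(\xi).
\]
If $x$ is the indicator vector of $I$, then $\langle\sigma^I,A\rangle=\frac12x\cdot Ax$. In particular,
\begin{equation}\label{eq:holder}
|\langle\sigma^I-\sigma^{I'},A\rangle|\le\norm{A}\sqrt{n\,|I\triangle I'|}.
\end{equation}

\begin{theorem}\label{thm:dense}
Let $\alpha\in[0,1]$ and $k=\lfloor\alpha n\rfloor$. For every rooted tree $T$, the numbers $q_n(T)$ of Theorem~\ref{thm:rigid} converge to a limit $q_\alpha(T)$ that does not depend on $p$, and
\[
\frac{\Delta_{n,\lfloor\alpha n\rfloor}-\E\Delta_{n,\lfloor\alpha n\rfloor}}{n\sqrt{p(1-p)}}\Longrightarrow\sum_{H\text{ tree}}\frac{q_\alpha(H^-)}{\sqrt{\aut(H)}}\,Z_H.
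\]
The convergence holds jointly for finitely many values of $\alpha$, and also for both sides regarded as random elements of $L^2([0,1])$. The variance of the left-hand side converges to the variance $\mathsf v(\alpha)$ of the right-hand side, and $\mathsf v(\alpha)>\alpha^4/2$ for $0<\alpha<1$.
\end{theorem}

In view of Section~\ref{sec:main}, the main point is the convergence of the coefficients. It can be checked in the Gaussian model.

\subsection{Conditioning and comparison}

By a GOE matrix we mean a symmetric matrix $W$ with independent centered Gaussian entries on and above the diagonal, of variance $2$ on the diagonal and $1$ elsewhere. We realize $g$ as the off-diagonal part of such a matrix, so that $\norm{W-g}=O_{\P}(\sqrt{\log n})$. The first lemma is a form of the conditioning argument of \cite{Bolthausen}.

\begin{lemma}\label{lem:cond}
For every probe $u$ there are $d\ge1$ and bounded continuous functions $\phi_1=1,\phi_2,\dots,\phi_d,\psi$ on $\R^d$, with the $\phi_s$ orthonormal for the standard Gaussian measure, such that the following holds. One can couple $g$ with standard Gaussian vectors $z^1,\dots,z^d\in\R^n$ and a GOE matrix $W'$, independent of one another, so that $|u(g)-\psi(z)|=o_{\P}(\sqrt n)$ and
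\begin{equation}\label{eq:cond}
\Bigl\lVert g-\Pi W'\Pi-\frac1{\sqrt n}\sum_{s=1}^d\left(z^s(v^s)^\top+v^s(z^s)^\top\right)\Bigr\rVert=o_{\P}(\sqrt n).
\end{equation}
Here $v^s=\phi_s(z)$ and $\psi(z)$ are evaluated coordinatewise, and $\Pi$ is the orthogonal projection onto $\{v^1,\dots,v^d\}^\perp$. For a probe with $\ell=1$, one can take $d=1$.
\end{lemma}

\begin{proof}
We build the coupling along the iteration, starting from $d=0$ and $W'=W$. Suppose that \eqref{eq:cond} holds and that the current iterate $u^j$ is within $o_{\P}(\sqrt n)$ of $\psi_j(z)$, with $\psi_j$ bounded and continuous.

If $\psi_j$ is not in the span of $\phi_1,\dots,\phi_d$, let $\phi_{d+1}$ be its normalized orthogonal component, and put $v^{d+1}=\phi_{d+1}(z)$. Let $\omega$ be the unit vector in the direction of $\Pi v^{d+1}$. It is independent of $W'$, and $|\omega-v^{d+1}/\sqrt n|=o_{\P}(1)$ by the law of large numbers. By rotation invariance, on an enlarged probability space,
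\[
W'=(\mathrm{Id}-\omega\omega^\top)W''(\mathrm{Id}-\omega\omega^\top)+z^{d+1}\omega^\top+\omega(z^{d+1})^\top+\lambda\,\omega\omega^\top.
\]
Here $\lambda=O_{\P}(1)$, while the GOE matrix $W''$ and the standard Gaussian vector $z^{d+1}$ are independent of each other and of $z^1,\dots,z^d$. Since $|\Pi z^{d+1}-z^{d+1}|=O_{\P}(1)$, we obtain \eqref{eq:cond} with $d+1$ and $W''$ in place of $d$ and $W'$.

We may thus assume that $\psi_j$ lies in the span of the $\phi_s$, so that $\Pi\psi_j(z)=0$. With $\zeta$ a standard Gaussian vector in $\R^d$, the law of large numbers shows that $gu^j/\sqrt n$ is within $o_{\P}(\sqrt n)$ of
\[
\sum_{s=1}^d\Bigl(\E\bigl(\phi_s(\zeta)\psi_j(\zeta)\bigr)z^s+\E\bigl(\zeta_s\psi_j(\zeta)\bigr)v^s\Bigr).
\]
The earlier products $gu^i/\sqrt n$ have already been approximated in this way. As $f_{j+1}$ is bounded and Lipschitz, $u^{j+1}$ is within $o_{\P}(\sqrt n)$ of a bounded continuous function of $z$.
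\end{proof}

For a finite set $\mathcal Y\subset\R^n$ of vectors with the same squared norm $r$, put
\[
\Phi(\mathcal Y)=\E\max_{y\in\mathcal Y}\frac{y\cdot Wy}{2\sqrt r},
\]
and put $\Phi(\mathcal Y)=0$ if $r=0$. The next lemma is the comparison of \cite{GT}.

\begin{lemma}\label{lem:GT}
For two such sets, $\Phi(\mathcal Y_1\times\mathcal Y_2)\ge\Phi(\mathcal Y_1)+\Phi(\mathcal Y_2)$.
\end{lemma}

\begin{proof}
We may assume that the squared norms $r_1,r_2$ are positive. Both sides are expected maxima of centered Gaussian processes on $\mathcal Y_1\times\mathcal Y_2$. With $\rho_i=y_i\cdot y_i'$, their covariances satisfy
\[
\frac{(\rho_1+\rho_2)^2}{2(r_1+r_2)}\le\frac{\rho_1^2}{2r_1}+\frac{\rho_2^2}{2r_2},
\]
with equality on the diagonal. The claim is Slepian's inequality.
\end{proof}

\subsection{Convergence of the coefficients}

\begin{proposition}\label{prop:conv}
Let $k=\lfloor\alpha n\rfloor$. For every probe $u$ and every $t\in\R$, the sequence $M^k_t(g)/n^{3/2}$ converges in probability to a constant.
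\end{proposition}

\begin{proof}
Let $\mathbf y=(\mathbf y_i)_{i\le n}$ be a list of points $\mathbf y_i=(v_i,z_i,\psi_i)\in\R^d\times\R^d\times\R$. For $x\in\{0,1\}^n$, write
\[
(\bar v,\bar z,\bar\psi)=\frac1n\sum_ix_i\mathbf y_i,\qquad\tilde x_i=x_i-\bar v\cdot v_i,
\]
and define
\[
V(\mathbf y,k)=\E\max_{|x|^2=k}\left(\frac{\tilde x\cdot W\tilde x}{2n^{3/2}}+\bar v\cdot\bar z+t\alpha\bar\psi\right).
\]
This function does not depend on the order of the list. We only use lists for which $n^{-1}\sum_i|\mathbf y_i|^2$ is bounded by a fixed constant. For these, $|\tilde x|\le C\sqrt n$, and the bound $\E\norm{W}\le C\sqrt n$ gives
\begin{equation}\label{eq:Vcont}
|V(\mathbf y,k)-V(\mathbf y',k')|\le C\Bigl(\frac1n\sum_i|\mathbf y_i-\mathbf y_i'|^2\Bigr)^{1/2}+C\Bigl(\frac{|k-k'|}{n}\Bigr)^{1/2}.
\end{equation}
Also, the maximum over any set of vectors $x$ is a $Cn^{-1/2}$-Lipschitz function of the entries of $W$.

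Let $\mathbf y$ be the random list of the coordinates of $(v^s)$, $(z^s)$ and $\psi(z)$ in Lemma~\ref{lem:cond}. Its points are independent and have a common law $\nu$ with finite second moment. The Gram matrix of the vectors $v^s/\sqrt n$ tends to the identity in probability, so $|\Pi x-\tilde x|=o_{\P}(\sqrt n)$ uniformly in $x$. Lemma~\ref{lem:cond} and Gaussian concentration give
\begin{equation}\label{eq:MV}
M^k_t(g)/n^{3/2}=V(\mathbf y,k)+o_{\P}(1).
\end{equation}

Next, let $\mathbf y$ be a deterministic list with at most $N_0$ distinct values, and let $\mathbf y^{(j)}$ consist of $j$ copies of $\mathbf y$. We claim that, for all $j$,
\begin{equation}\label{eq:repeat}
V(\mathbf y^{(j)},jk)\ge V(\mathbf y,k)-C\sqrt{N_0\log(n+1)/n}.
\end{equation}
The triple $(\bar v,\bar z,\bar\psi)$ takes at most $(n+1)^{N_0}$ values. By Gaussian concentration, there is one value such that restricting the maximum to the corresponding class $\mathcal X$ of vectors $x$ costs at most the error term in \eqref{eq:repeat}. On $\mathcal X$, the number $|\tilde x|^2=k-2n|\bar v|^2+\sum_i(\bar v\cdot v_i)^2$ is constant. For a vector in $\mathcal X^j$, the triple is unchanged and $\tilde x$ is obtained by concatenation. By Lemma~\ref{lem:GT}, the expected maximum of $\tilde x\cdot W\tilde x$ over $\mathcal X^j$ is at least $j^{3/2}$ times the one over $\mathcal X$. This proves \eqref{eq:repeat}.

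Now fix $\delta\in(0,1)$ and a finitely supported law $\nu_\delta$ at quadratic Wasserstein distance at most $\delta$ from $\nu$. Choose lists $\mathbf y^n$ of length $n$, with values in the support of $\nu_\delta$, whose empirical laws tend to $\nu_\delta$. Put $V_n=V(\mathbf y^n,\lfloor\alpha n\rfloor)$. For fixed $n$ and large $N$, compare $\mathbf y^N$ with $\lfloor N/n\rfloor$ copies of $\mathbf y^n$, padded with fewer than $n$ zeros. The padding lowers $V$ by at most $o(1)$ as $N\to\infty$, since $x$ may be taken to vanish there. After reordering, \eqref{eq:Vcont} and \eqref{eq:repeat} yield
\[
\liminf_{N\to\infty}V_N\ge V_n-o(1)\qquad(n\to\infty).
\]
Hence $V_n$ converges. By \eqref{eq:Vcont}, \eqref{eq:MV} and the convergence of empirical laws in the Wasserstein distance, $M^k_t(g)/n^{3/2}$ is within $C\delta$ of $\lim V_n$ with high probability. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
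Combine Lemma~\ref{lem:gauss} with Proposition~\ref{prop:conv}, applied at $t_0$ and at $0$. We get $\limsup q_n(u)-\liminf q_n(u)\le4\eta$ for every $\eta>0$, so $q_n(u)$ converges for every probe. By \eqref{eq:compare} and Lemma~\ref{lem:approx}, each $q_n(T)$ converges, and its limit is the same for any two values of $p$.

Thus \eqref{eq:expansion} holds with $q_\alpha$ in place of $q_n$. As in \eqref{eq:limit}, this gives the convergence of the finite-dimensional distributions and of the variances. The functions $\alpha\mapsto q_\alpha(T)$ are bounded, and they are measurable as limits of step functions. The expectation in \eqref{eq:expansion} is bounded uniformly in $n$ and $\alpha$, so by Fatou's lemma the estimate remains true after integration over $\alpha$. Together with Lemma~\ref{lem:moments}(i), this gives the convergence in $L^2([0,1])$.

If $H$ is a single edge, then $q_\alpha(H^-)=\alpha^2$, which contributes $\alpha^4/2$ to $\mathsf v(\alpha)$. The path with two edges contributes a positive amount as well, by Lemma~\ref{lem:pos} below.
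\end{proof}

\begin{lemma}\label{lem:pos}
Let $T_1$ be the rooted tree with one edge. Then $q_\alpha(T_1)>0$ for $0<\alpha<1$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:cond} with $d=1$, and write $z=z^1$ and $A=\Pi W'\Pi$. Then $|g\one/\sqrt n-z|=o_{\P}(\sqrt n)$ and, uniformly over $x\in\{0,1\}^n$,
\begin{equation}\label{eq:split}
\tfrac12x\cdot gx=\tfrac12x\cdot Ax+\frac{|x|^2}{\sqrt n}\,x\cdot z+o_{\P}(n^{3/2}).
\end{equation}
Among the vectors with $|x|^2=k$, let $x^0$ maximize $x\cdot Ax$ and let $x^1$ maximize $x\cdot gx$. The vector $x^0$ is independent of $z$.

For small $\delta>0$, define $\tau,\tau'$ by $\alpha\P(z_1<-\tau)=(1-\alpha)\P(z_1>\tau')=\delta$. Obtain $x$ from $x^0$ by removing the vertices with $z_i<-\tau$ and adding those with $z_i>\tau'$. By the law of large numbers,
\[
|x|^2=k+o_{\P}(n),\qquad x\cdot z\ge\delta(\tau+\tau')n-o_{\P}(n).
\]
Given $A$, the coordinates of $x$ are independent, with means $x^0_i+O(\delta)$ and variances $O(\delta)$. On the event $\norm{A}\le3\sqrt n$, the quadratic form $x\cdot Ax$ therefore has conditional mean at least $x^0\cdot Ax^0-C\delta n^{3/2}$ and conditional variance $O(n^2)$. Here $C$ depends only on $\alpha$.

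By \eqref{eq:holder}, $x^1\cdot gx^1\ge x\cdot gx-o_{\P}(n^{3/2})$. Since $x^1\cdot Ax^1\le x^0\cdot Ax^0$, it follows from \eqref{eq:split} that
\[
x^1\cdot z\ge\delta(\tau+\tau'-C)n-o_{\P}(n).
\]
For small $\delta$ we have $\tau+\tau'>C$. Consider the probes $u_r(g)=\theta_r(g\one/\sqrt n)$, with $\theta_r$ as in the proof of Lemma~\ref{lem:approx}. By Theorem~\ref{thm:rigid}(i), there is $c>0$ such that $\lim_nq_n(u_r)\ge c$ for all large $r$. As $r\to\infty$, these probes approximate $U^{T_1}=\xi\one/\sqrt n$ in the sense of \eqref{eq:approx}. So \eqref{eq:compare} gives $q_\alpha(T_1)\ge c$.
\end{proof}

\section{The limit law of the discrepancy}\label{sec:disc}

In this section $p=1/2$, so the $\xi_{ij}$ are uniform signs. We have $D_n=\max(D_n^+,D_n^-)$, where
\[
D_n^\pm=\max_{I\subseteq[n]}\langle\sigma^I,\pm\xi\rangle.
\]
The family of all $\sigma^I$ is admissible but not homogeneous. We first show that only one density of $I$ matters.

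\begin{lemma}\label{lem:alpha}
There is a continuous function $\mu$ on $[0,1]$ such that
\[
\max_{0\le k\le n}\left|M^k(\xi)/n^{3/2}-\mu(k/n)\right|\to0
\]
in probability. It attains its maximum at a single point $\alpha_*$, and $0<\alpha_*<1$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:conv} and Lemma~\ref{lem:univ}, with $t=0$, give a limit $\mu(\alpha)$ for $k=\lfloor\alpha n\rfloor$. Continuity and uniformity follow from \eqref{eq:holder}.

Considering a fixed set $I$ shows that $\mu\ge0$ and $\mu(0)=\mu(1)=0$. Moreover, $\mu(1/2)>0$. To see this, fix a set of $\lfloor n/4\rfloor$ vertices and add the $\lfloor n/4\rfloor$ other vertices that have the largest total weight towards it. The edges between the two parts contribute at least $cn^{3/2}$ with high probability. The edges inside the parts are independent of the choice and contribute $O_{\P}(n)$.

For $\alpha>0$, the number $\mu(\alpha)/\sqrt\alpha$ is the limit of $\Phi(\{x\in\{0,1\}^n:|x|^2=k\})/n$ as $k/n\to\alpha$. Expectations converge here because the maximum of $x\cdot Wx$ is bounded in absolute value by $n\norm{W}$. By Lemma~\ref{lem:GT}, the function $\mu(\alpha)/\sqrt\alpha$ is midpoint concave, hence concave, and in particular positive on $(0,1)$. Therefore
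\[
\log\mu(\alpha)=\tfrac12\log\alpha+\log\bigl(\mu(\alpha)/\sqrt\alpha\bigr)
\]
is strictly concave on $(0,1)$.
\end{proof}

\begin{theorem}\label{thm:disc}
Define $a,b\ge0$ by
\[
a^2=\sum_{\substack{H\text{ tree}\\ e(H)\text{ even}}}\frac{q_{\alpha_*}(H^-)^2}{\aut(H)},\qquad
b^2=\sum_{\substack{H\text{ tree}\\ e(H)\text{ odd}}}\frac{q_{\alpha_*}(H^-)^2}{\aut(H)}.
\]
Then $a,b>0$, and for independent standard Gaussians $Z,Z'$,
\begin{equation}\label{eq:joint}
\frac1n\left(D_n^+-\E D_n^+,\ D_n^--\E D_n^-\right)\Longrightarrow(aZ+bZ',\ aZ-bZ').
\end{equation}
Moreover, with convergence of all moments,
\[
\frac{D_n-\E D_n}{n}\Longrightarrow aZ+b\left(|Z'|-\sqrt{2/\pi}\right).
\]
\end{theorem}

\begin{proof}
The single edge gives $b^2\ge\alpha_*^4/2$. The path with two edges gives $a>0$, by Lemma~\ref{lem:pos}.

Let $I$ attain $D_n^+$. By Lemma~\ref{lem:alpha}, $|I|/n\to\alpha_*$ in probability. So there is a set $I'$ of size $k=\lfloor\alpha_*n\rfloor$ with $|I\triangle I'|=o_{\P}(n)$. By \eqref{eq:holder}, $\sigma^{I'}$ is a near-maximizer of $\xi$ in the homogeneous family of $k$-cliques. For every rooted tree $T$,
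\[
|Q(\sigma^I,U^T)-Q(\sigma^{I'},U^T)|\le C\Bigl(\frac{|I\triangle I'|}{n}\Bigr)^{1/2}\frac{|U^T|}{\sqrt n}=o_{\P}(1).
\]
Theorems~\ref{thm:rigid} and~\ref{thm:dense} thus give $Q(\sigma^I,U^T)\to q_{\alpha_*}(T)$ in probability. By Theorem~\ref{thm:criterion}, applied to the family of all $\sigma^I$, the expansion \eqref{eq:expansion} holds for $D_n^+$ with coefficients $q_{\alpha_*}$.

The matrix $-\xi$ has the same law as $\xi$, and $X_H(-\xi)=(-1)^{e(H)}X_H(\xi)$. Hence $D_n^-$ has the same expansion, with the signs of the odd trees reversed. Lemma~\ref{lem:moments}(i) now yields \eqref{eq:joint}.

Since $\E D_n^+=\E D_n^-$, taking the maximum of the two coordinates gives
\[
\frac{D_n-\E D_n^+}{n}\Longrightarrow aZ+b|Z'|.
\]
By the bounded differences inequality, both coordinates in \eqref{eq:joint} are subgaussian uniformly in $n$, so all moments converge. In particular, $(\E D_n-\E D_n^+)/n\to b\sqrt{2/\pi}$, which completes the proof.
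\end{proof}

\begin{remark}\hfill
\begin{enumerate}[(i)]
\item The limit has variance $a^2+(1-2/\pi)b^2$ and third moment $b^3\sqrt{2/\pi}\,(4/\pi-1)>0$. So $D_n$ is not asymptotically normal, although $D_n^+$ and $D_n^-$ are.
\item Our arguments give no rate of convergence and no closed form for $a$, $b$ or $\mathsf v(\alpha)$. They determine $\E D_n=(\mu(\alpha_*)+o(1))n^{3/2}$ only to leading order, which is why all results are centered at the exact mean.
\end{enumerate}
\end{remark}

\end{document}
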